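# A short proof of the limit theorems for high-dimensional penalized empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri and Mukhopadhyay (2012) gave limit laws for a penalized empirical likelihood ratio under nonergodic, short-range and long-range dependence. We prove all of them by one elementary method. Explicit upper and lower bounds reduce the statistic to a quadratic form, without locating the optimal weights. Lindeberg replacement then gives the law of that form in every regime. The proof needs fewer hypotheses than the original, and it corrects several points in the printed statements.

## 1. Setting and results

For each $n$, let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$, where $p=p_n\to\infty$. The coordinates have means $\mu_j$, variances $\sigma_j^2>0$ and correlations $\rho_{jl}$. Put $Y_{ij}=(X_{ij}-\mu_j)/\sigma_j$ and

$$
s_j^2=\frac1n\sum_i(Y_{ij}-\bar Y_j)^2,\qquad \delta_j=s_j^{-2}\,\mathbf 1(s_j\neq0).
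$$

For fixed $c>0$, the negative log penalized empirical likelihood ratio at the true mean is

$$
K=\min_{\pi_i>0,\ \sum\pi_i=1}\Big\{-\sum_i\log(n\pi_i)+\frac{cn}{p}\sum_j\delta_j\Big(\sum_i\pi_iY_{ij}\Big)^2\Big\}.
$$

This is $-\log R_n(\mu_0)$ in Lahiri and Mukhopadhyay [LM], with $c=c_*$. It is invariant under rescaling and permuting coordinates. As in [LM, §6], we therefore use standardized coordinates and take the permutations in their hypotheses to be the identity.

For σ-fields $\mathcal F,\mathcal G$, the dependence coefficient of [LM] is

$$
\lambda(\mathcal F,\mathcal G)=\sup_{H\in\mathcal F,\,H'\in\mathcal G}\frac{|P(H\cap H')-P(H)P(H')|}{\sqrt{P(H)P(H')}}\le1 .
$$

Write $\lambda_{jl}=\lambda(\sigma(Y_{1j}),\sigma(Y_{1l}))$. Constants $C$ depend on neither $n$ nor the indices. We use the following conditions.

- **(M$_q$)** $\max_j\,(E\delta_j^q+E|Y_{1j}|^{2q})=O(1)$.
- **(NE)** $\rho_{jl}=\rho_0(j/p,l/p)$ for a continuous correlation kernel $\rho_0$ on $[0,1]^2$.
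- **(Cor$_\alpha$)** $\rho_{jl}=(1+o(1))\rho(j-l)$ uniformly in $j,l$, where $\rho$ is a correlation function on $\mathbb Z$ with $\rho(k)\sim C_0|k|^{-\alpha}$ and $C_0,\alpha>0$.
- **(Mix$_\alpha$)** $\lambda\big(\sigma(Y_{1j}:j\le m),\sigma(Y_{1j}:j\ge m+k)\big)\le Ck^{-\alpha}$ for all $m,k\ge1$.
- **(Pair$_\alpha$)** $\lambda_{jl}\le C|j-l|^{-\alpha}$ for $j\ne l$. This follows from (Mix$_\alpha$).

### Previous results

Theorem 3.1 of [LM] treats the nonergodic case. It assumes (M$_4$), (NE), a bound (C.1)(ii) on atoms, and three further conditions (C.3)(i)–(iii). The first of these is $4c^2\iint\rho_0^2<1$. Theorems 3.2–3.4 of [LM] treat the ergodic case. They assume (M$_6$), (C.1)(ii), (Cor$_\alpha$), (Mix$_\alpha$) and a growth bound on $p$.

Their proof locates the solution of the Lagrange equations by Brouwer's fixed point theorem and expands it, separately in the two cases. The limits come from tightness in $L^2$ and a Neumann series, from a central limit theorem for mixing arrays, and from a diagram formula. Many remainder estimates are deferred to a supplement. I know of no other proof.

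### Notation

Identify $v\in\mathbb R^p$ with the step function $u\mapsto v_{\lceil pu\rceil}$ in $L^2[0,1]$, so that $\langle v,w\rangle=p^{-1}\sum_jv_jw_j$. Write $|v|$ for the norm of a vector, $\|T\|$ for the Hilbert–Schmidt norm of an operator, and $\|\cdot\|_r$ for the $L^r(P)$ norm. The covariance operator $A=E\,Y_1\otimes Y_1$ has kernel $\rho_{\lceil pu\rceil\lceil pv\rceil}$ and trace $1$. Put

$$
b=\|A\|=\frac1p\Big(\sum_{j,l}\rho_{jl}^2\Big)^{1/2}.
$$

For a self-adjoint Hilbert–Schmidt operator $T$ with eigenvalues $t_k$, let $\chi(T)$ be the double Wiener–Itô integral of its kernel. We use only that $\chi$ is linear and that $\chi(T)$ has the law of $\sum_kt_k(N_k^2-1)$, with $N_k$ i.i.d. standard normal [NP, §2.7]. In particular $E\chi(T)^2=2\|T\|^2$.

Write $U_n\approx U_n'$ if the difference of the characteristic functions tends to zero pointwise. This relation ignores $o_P(1)$ terms and transfers limits in distribution.

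### Results

**Theorem 1** (Theorem 3.1 of [LM]). *Assume (M$_4$) and (NE). Let $A_0$ be the operator with kernel $\rho_0$, and let $G$ be a centered Gaussian process with covariance $\rho_0$. For every $c>0$ and every rate $p\to\infty$,*

$$
K\Rightarrow c\,\langle G,(I+2cA_0)^{-1}G\rangle .
$$

**Theorem 2** (Theorems 3.2–3.4 of [LM]). *Assume (M$_6$), (Cor$_\alpha$) and (Pair$_\alpha$).*

1. *If $\alpha>\frac12$ and $p=o(n^2)$, then $\sqrt p\,(K-c)\Rightarrow N\big(0,\,2c^2\sum_{k\in\mathbb Z}\rho(k)^2\big)$.*
2. *If $\alpha=\frac12$ and $p/\log p=o(n^2)$, then $\sqrt{p/\log p}\,(K-c)\Rightarrow N(0,\,4c^2C_0^2)$.*
3. *If $\alpha<\frac12$ and $p=o(n^{1/\alpha})$, then $p^\alpha(K-c)\Rightarrow cC_0\,\chi(T_\alpha)$, where $T_\alpha$ has kernel $|u-v|^{-\alpha}$. This is a Rosenblatt law.*

Theorem 2 is a special case of a statement that needs no ordering of the coordinates.

**Theorem 3.** *Assume (M$_6$), $\sum_{j,l}\lambda_{jl}^2=O\big(\sum_{j,l}\rho_{jl}^2\big)$, $b\to0$ and $nb\to\infty$. Then*

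$$
\frac{K-c}{cb}\approx\chi(A/b).
$$

**What is new.** The main contribution is the proof in §§2–4. It uses no result of [LM], and no fixed point theorem, expansion of the optimal weights, tightness argument or limit theorem for dependent variables. It also gives more:

- Conditions (C.1)(ii) and (C.3)(i)–(iii) are removed.
- Mixing is weakened to a condition on pairs of coordinates.
- The separate growth bounds become the single condition $nb\to\infty$.

The second point matters because (Cor$_\alpha$) and (Mix$_\alpha$) cannot hold together, whereas the hypotheses of Theorem 2 hold for stationary Gaussian data. Section 5 proves this and accounts for each difference from the printed statements.

## 2. Preliminaries

### The optimization problem

Let $D$ multiply coordinate $j$ by $\sqrt{\delta_j}$, and put $u_i=\sqrt c\,DY_i$. With $w_i=n\pi_i$,

$$
K=\min_{w_i>0,\ \sum w_i=n}\Big\{-\sum_i\log w_i+n|m_w|^2\Big\},\qquad m_w=\frac1n\sum_iw_iu_i .
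$$

Let $\bar u$ be the mean of the $u_i$, and let $S=n^{-1}\sum_i(u_i-\bar u)\otimes(u_i-\bar u)$. The first lemma is deterministic. Its lower bound is the convex duality familiar from ordinary empirical likelihood [O].

**Lemma 1.**

(a) *If $V:=4\sum_i\langle\bar u,u_i\rangle^2\le\frac14$, then $0\le n|\bar u|^2-K\le V$.*

(b) *If $\eta:=4|\bar u|\max_i|u_i|\le\frac12$, then $|K-Q|\le2\eta Q$, where $Q=n\langle\bar u,(I+2S)^{-1}\bar u\rangle$.*

*Proof.* For a vector $t$, put $x_i=2\langle t,u_i-\bar u\rangle$, so that $\sum_ix_i=0$. Suppose that all $|x_i|\le\frac12$. For any feasible $w$, the inequality $\log y\le y-1$ gives

$$
\sum_i\log\big(w_i(1+x_i)\big)\le\sum_iw_ix_i=2n\langle t,m_w-\bar u\rangle\le n|m_w|^2+n|t|^2-2n\langle t,\bar u\rangle .
$$

Hence

$$
K\ge2n\langle t,\bar u\rangle-n|t|^2+\sum_i\log(1+x_i).\tag{1}
$$

We also use $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le\frac12$.

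(a) The weights $w_i=1$ give $K\le n|\bar u|^2$. For $t=\bar u$ we have $\sum x_i^2\le V\le\frac14$, since centering reduces a sum of squares. Then (1) gives $K\ge n|\bar u|^2-\sum x_i^2$.

(b) Take $t=(I+2S)^{-1}\bar u$. Then $|t|\le|\bar u|$, so $|x_i|\le\eta$. Also

$$
Q=n\langle t,\bar u\rangle=n|t|^2+\tfrac12\sum x_i^2 .
$$

Thus (1) gives $K\ge Q-\sum|x_i|^3$. The weights $w_i=1-x_i$ are feasible and have $m_w=\bar u-2St=t$. They give $K\le Q+\sum|x_i|^3$. Finally, $\sum|x_i|^3\le\eta\sum x_i^2\le2\eta Q$. ∎

### Quadratic forms

For vectors $\xi_1,\dots,\xi_n$, put

$$
F(\xi)=\frac1n\sum_{i\ne k}\langle\xi_i,\xi_k\rangle .
$$

The next lemma is a qualitative form of an invariance principle of Xu, Zhang and Wu [XZW, §2]. We prove it directly by Lindeberg's replacement method.

**Lemma 2.** *For each $n$, let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in a finite-dimensional subspace of $L^2[0,1]$, with covariance $\Sigma$. Put $g(x)=\langle x,\Sigma x\rangle$. If*

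$$
\|\Sigma\|=O(1),\qquad E\langle\xi_1,\xi_2\rangle^4=o(n^2),\qquad Eg(\xi_1)^2=o(n),
$$

*then $F(\xi)\approx\chi(\Sigma)$.*

*Proof.* Let $\gamma_i$ be i.i.d. $N(0,\Sigma)$, independent of the $\xi_i$. Let each $\zeta_i$ be either $\xi_i$ or $\gamma_i$. We have $Eg(\gamma_1)^2\le3\|\Sigma\|^4$ and $E\langle\zeta_1,\gamma_2\rangle^4=3Eg(\zeta_1)^2$. So the two moment hypotheses also hold for every choice of the $\zeta_i$.

The part of $F(\zeta)$ involving $\zeta_i$ is $\Delta=\frac2n\sum_{k\ne i}\langle\zeta_i,\zeta_k\rangle$. Given $\zeta_i$, these inner products are independent and centered, with variance $g(\zeta_i)$. Therefore $E\Delta^2\le4\|\Sigma\|^2/n$ and

$$
E\Delta^4\le\frac{16}{n^4}\Big(\sum_{k\ne i}E\langle\zeta_i,\zeta_k\rangle^4+3n^2Eg(\zeta_i)^2\Big)=o(1/n).
$$

By Cauchy–Schwarz, $E|\Delta|^3=o(1/n)$, uniformly over $i$ and all choices.

Given the other vectors, the first two moments of $\Delta$ are the same for $\zeta_i=\xi_i$ and for $\zeta_i=\gamma_i$. By Taylor's formula, replacing $\xi_i$ by $\gamma_i$ changes $Ee^{\mathrm i\theta F}$ by $o(1/n)$ for each fixed $\theta$. After $n$ replacements we obtain

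$$
F(\xi)\approx F(\gamma)=\Big|n^{-1/2}\sum_i\gamma_i\Big|^2-\frac1n\sum_i|\gamma_i|^2 .
$$

The first term has the law of $\operatorname{tr}\Sigma+\chi(\Sigma)$. The second has mean $\operatorname{tr}\Sigma$ and variance $2\|\Sigma\|^2/n\to0$. ∎

### A covariance inequality

Inequalities of the following type are standard; see [BB].

**Lemma 3.** *If $f$ is $\mathcal F$-measurable and $h$ is $\mathcal G$-measurable, then*

$$
|\operatorname{Cov}(f,h)|\le36\,\lambda(\mathcal F,\mathcal G)\|f\|_3\|h\|_3 .
$$

*Proof.* Write $f=\int_0^\infty(\mathbf 1_{f>s}-\mathbf 1_{f<-s})\,ds$, and likewise for $h$. This gives

$$
|\operatorname{Cov}(f,h)|\le4\lambda(\mathcal F,\mathcal G)\int_0^\infty P(|f|>s)^{1/2}ds\int_0^\infty P(|h|>s)^{1/2}ds .
$$

By Markov's inequality, the first integral is at most $\int_0^\infty\min\{1,(\|f\|_3/s)^{3/2}\}\,ds=3\|f\|_3$. The second is bounded in the same way. ∎

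### Sample variances

Put

$$
Z=n^{-1/2}\sum_iY_i,\qquad W_j=\frac1n\sum_i(Y_{ij}^2-1),\qquad e_j=1-s_j^2=\frac{Z_j^2}n-W_j .
$$

Thus $\sqrt n\,\bar u=\sqrt c\,DZ$. If $s_j\ne0$, then $\delta_j-1=\delta_je_j$ and $\delta_j-1-e_j=\delta_je_j^2$. If $s_j=0$, then $\delta_j=0$ and $e_j=1$. In both cases,

$$
|\delta_j-1|\le(1+\delta_j)|e_j|,\qquad|\delta_j-1-e_j|\le(2+\delta_j)e_j^2 .\tag{2}
$$

The Marcinkiewicz–Zygmund inequality gives $\|\sum_{i\le n}y_i\|_r\le C_r\sqrt n\,\|y_1\|_r$ for centered i.i.d. $y_i$ and $r\ge2$. Under (M$_q$), $q\in\{4,6\}$, this inequality, (2) and Hölder's inequality give, uniformly in $j$,

$$
\|Z_j\|_{2q}=O(1),\qquad\|W_j\|_q+\|e_j\|_q+\|\delta_j-1\|_{q/2}=O(n^{-1/2}).\tag{3}
$$

Also $E|Z|^2=1$, and $E|Y_1|^4\le\max_jEY_{1j}^4=O(1)$ by Jensen's inequality.

## 3. Proof of Theorem 1

**Reduction to $Q$.** Since $(\sqrt{\delta_j}-1)^2\le|\delta_j-1|$, Cauchy–Schwarz, (3) and (M$_4$) give

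$$
E|DZ-Z|^2+E|DY_1-Y_1|^2\to0,\qquad E|DY_1|^4\le\max_jE\,\delta_j^2Y_{1j}^4=O(1).\tag{4}
$$

The $u_i$ are identically distributed, so $E\max_i|u_i|^4=O(n)$. Also $Q\le n|\bar u|^2=O_P(1)$. Hence $\eta=O_P(n^{-1/4})$, and Lemma 1(b) gives $K=Q+o_P(1)$.

**Replacing $S$.** We have $S=n^{-1}\sum u_i\otimes u_i-\bar u\otimes\bar u$ and $\|x\otimes x-y\otimes y\|\le|x-y|(|x|+|y|)$. So (4) gives

$$
\Big\|S-\frac cn\sum_iY_i\otimes Y_i\Big\|=o_P(1).
$$

Next, $E\|n^{-1}\sum Y_i\otimes Y_i-A\|^2\le E|Y_1|^4/n\to0$. Moreover $\|A-A_0\|\to0$, because $\rho_0$ is uniformly continuous. Since $S$ and $A_0$ are nonnegative, the resolvent identity gives

$$
\|(I+2S)^{-1}-(I+2cA_0)^{-1}\|_{\rm op}\le2\|S-cA_0\|=o_P(1).
$$

Put $B=c(I+2cA_0)^{-1}$. Using (4) again, $K=\langle Z,BZ\rangle+o_P(1)$.

**The limit.** The vectors $\xi_i=B^{1/2}Y_i$ have covariance $\Sigma=B^{1/2}AB^{1/2}$, and $\|\Sigma-BA_0\|\to0$. Since $E|\xi_1|^4=O(1)$, Chebyshev's inequality and Lemma 2 give

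$$
\langle Z,BZ\rangle=\frac1n\sum_i|\xi_i|^2+F(\xi)\approx\operatorname{tr}(BA)+\chi(\Sigma).
$$

Here $\chi(\Sigma)\to\chi(BA_0)$ in $L^2$. For the trace, note that $B=cI-2cBA_0$, and that $\operatorname{tr}A_0=1=\operatorname{tr}A$ by Mercer's theorem. Therefore

$$
\operatorname{tr}\big(B(A-A_0)\big)=-2c\operatorname{tr}\big(BA_0(A-A_0)\big)\to0 .
$$

If $a_k$ are the eigenvalues of $A_0$, we conclude that

$$
K\Rightarrow\operatorname{tr}(BA_0)+\chi(BA_0)\overset d=\sum_k\frac{ca_k}{1+2ca_k}N_k^2 .
$$

Expanding $G$ in the eigenbasis of $A_0$ shows that this is the law of $\langle G,BG\rangle$. ∎

## 4. Proofs of Theorems 2 and 3

The reduction to a quadratic form needs no condition on the $\lambda_{jl}$.

**Lemma 4.** *Under (M$_6$), if $b\to0$, then*

$$
K=c+cF(Y)+O_P\big(b^2+n^{-1}+\sqrt{b/n}\big).
$$

*Proof.* The quantity $V$ of Lemma 1 satisfies

$$
V=\frac{4c^2}n\sum_i\langle D^2Z,Y_i\rangle^2\le\frac{8c^2}n\sum_i\langle Z,Y_i\rangle^2+|D^2Z-Z|^2\,\frac{8c^2}n\sum_i|Y_i|^2 .
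$$

By independence, $E\langle Z,Y_i\rangle^2=n^{-1}\big(E|Y_1|^4+(n-1)b^2\big)$. By (3),

$$
E|D^2Z-Z|^2\le\max_j\|\delta_j-1\|_3^2\|Z_j\|_6^2=O(1/n).
$$

So $V=O_P(b^2+1/n)=o_P(1)$, and Lemma 1(a) gives

$$
K=\frac cp\sum_j\delta_jZ_j^2+O_P(b^2+1/n).\tag{5}
$$

Write $\delta_j=1-W_j+R_j$. By (2) and (3),

$$
\|R_j\|_2\le\|2+\delta_j\|_6\|e_j\|_6^2+\|Z_j\|_4^2/n=O(1/n).
$$

Let $F_j=n^{-1}\sum_{i\ne k}Y_{ij}Y_{kj}$. Then $F(Y)=p^{-1}\sum_jF_j$ and $Z_j^2=1+W_j+F_j$, so

$$
\delta_jZ_j^2=1+F_j-W_jF_j+(R_jZ_j^2-W_j^2).
$$

The term in parentheses is $O(1/n)$ in $L^1$, uniformly in $j$. By (5), it remains to bound $J=p^{-1}\sum_jW_jF_j$. We have

$$
E[W_jF_jW_lF_l]=\frac1{n^4}\sum_{m,\ i\ne k}\ \sum_{m',\ i'\ne k'}E\big[(Y_{mj}^2-1)Y_{ij}Y_{kj}\,(Y_{m'l}^2-1)Y_{i'l}Y_{k'l}\big].
$$

The terms are uniformly bounded, and a term vanishes if some row index occurs only once. There are $O(n^2)$ terms with at most two distinct row indices.

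In the remaining $O(n^3)$ terms, the six indices form three pairs. One pair contains neither $m$ nor $m'$. It must join one of $i,k$ to one of $i',k'$, so it contributes the factor $\rho_{jl}$. The other two pairs contribute bounded factors. Since $p^{-2}\sum_{j,l}|\rho_{jl}|\le b$, it follows that $EJ^2\le C(n^{-2}+b/n)$. ∎

**Proof of Theorem 3.** Since $b\to0$ and $nb\to\infty$, the error in Lemma 4 is $o_P(b)$. It remains to prove $F(Y)/b\approx\chi(A/b)$. We truncate and apply Lemma 2.

Put $M=(nb)^{1/4}\to\infty$. Let $Y'_{ij}$ be $Y_{ij}\mathbf 1(|Y_{ij}|\le M)$ minus its mean, and let $Y''=Y-Y'$. Then $|Y'_{ij}|\le2M$ and $\max_j\|Y''_{1j}\|_3\to0$.

If $v_j$ and $w_j$ are centered functions of $Y_{1j}$ for each $j$, then Lemma 3 and the hypothesis on $\lambda_{jl}$ give

$$
\|E\,v\otimes w\|\le Cb\,\max_j\|v_j\|_3\,\max_j\|w_j\|_3 .\tag{6}
$$

In particular, the covariance $A'$ of $Y_1'$ satisfies $\|A'-A\|=o(b)$. Also

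$$
F(Y)-F(Y')=\frac1n\sum_{i\ne k}\langle Y_i'',Y_k+Y_k'\rangle .
$$

Terms with different sets $\{i,k\}$ are orthogonal. The second moment of this difference is therefore at most

$$
2E\langle Y_1'',Y_2+Y_2'\rangle^2\le2\,\|\operatorname{Cov}(Y_1'')\|\,\|\operatorname{Cov}(Y_1+Y_1')\|=o(b^2),
$$

again by (6).

Now let $\xi_i=Y_i'/\sqrt b$. Its covariance $\Sigma=A'/b$ has $\|\Sigma\|\to1$, and $|\xi_i|^2\le L:=4M^2/b=o(n)$. Since $E\langle\xi_1,\xi_2\rangle^2=Eg(\xi_1)=\|\Sigma\|^2$,

$$
E\langle\xi_1,\xi_2\rangle^4\le L^2\|\Sigma\|^2=o(n^2),\qquad Eg(\xi_1)^2\le L\|\Sigma\|^3=o(n).
$$

Lemma 2 applies, and $F(Y)/b\approx F(\xi)\approx\chi(A'/b)\approx\chi(A/b)$. ∎

**Proof of Theorem 2.** By (Cor$_\alpha$), $b^2\sim p^{-2}\sum_{|k|<p}(p-|k|)\rho(k)^2$. Hence

$$
b^2\sim\frac1p\sum_{k\in\mathbb Z}\rho(k)^2\quad(\alpha>\tfrac12),\qquad b^2\sim\frac{2C_0^2\log p}p\quad(\alpha=\tfrac12).
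$$

For $\alpha<\frac12$, the kernel of $p^\alpha A$ tends to $C_0|u-v|^{-\alpha}$ off the diagonal. Since $|\rho_{jl}|\le C(1+|j-l|)^{-\alpha}$, this kernel is dominated by $C|u-v|^{-\alpha}$, which is square integrable. Hence

$$
\|p^\alpha A-C_0T_\alpha\|\to0,\qquad b\sim C_0\|T_\alpha\|\,p^{-\alpha}.\tag{7}
$$

In each case $b\to0$, and the growth condition on $p$ says exactly that $nb\to\infty$. By (Pair$_\alpha$), $\sum_{j,l}\lambda_{jl}^2\le Cp\sum_{k=1}^pk^{-2\alpha}=O(p^2b^2)$. So Theorem 3 applies. Part 3 follows from (7) and the $L^2$ continuity of $\chi$.

For $\alpha\ge\frac12$,

$$
\|A\|_{\rm op}\le\frac1p\max_j\sum_l|\rho_{jl}|\le\frac Cp\sum_{k=1}^pk^{-\alpha}=o(b).
$$

The eigenvalues $t_k$ of $A/b$ therefore satisfy $\sum t_k^2=1$ and $\max t_k\to0$. Lyapunov's central limit theorem gives $\chi(A/b)\Rightarrow N(0,2)$, which proves parts 1 and 2. ∎

## 5. Comparison with the printed statements

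This section is not used in the proofs above. It shows that nothing in Theorems 3.1–3.4 of [LM] has been given up.

**(a) The limit in Theorem 3.1.** Condition (C.3)(i) says $2c\|A_0\|<1$. Under it, the limit in Theorem 1 equals

$$
c\sum_{k\ge0}(-2c)^k\langle G,A_0^kG\rangle .
$$

This is the formula of [LM], provided that their term $\rho_0^{*(0)}=1$ is read as the identity operator. It cannot mean the constant kernel. For $\rho_0(u,v)=\cos2\pi(u-v)$ we have $\int G=0$, and that reading would give a negative limit although $K\ge0$.

**(b) The printed ergodic hypotheses are inconsistent.** Suppose that (M$_6$), (Cor$_\alpha$) and (Mix$_\alpha$) all hold. Let $m=\lfloor p/3\rfloor$. Let $f$ and $h$ be the averages of $Y_{1j}$ over $1\le j\le m$ and over $2m<j\le3m$. For large $n$, (Cor$_\alpha$) and Lemma 3 give

$$
\tfrac12C_0(3m)^{-\alpha}\le\operatorname{Cov}(f,h)\le Cm^{-\alpha}\|f\|_3\|h\|_3 .
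$$

But $\|f\|_2\to0$ by (Cor$_\alpha$), while $\|f\|_4$ and $\|h\|_3$ are bounded. So $\|f\|_3^3\le\|f\|_2\|f\|_4^2\to0$, a contradiction.

Theorems 3.2–3.4 of [LM] thus hold vacuously as printed. Theorem 2 has weaker hypotheses, and they can be met. Any stationary Gaussian sequence with $\rho(k)\sim C_0|k|^{-\alpha}$ satisfies them. Indeed, (M$_6$) holds because $ns_j^2$ is chi-squared with $n-1$ degrees of freedom. Also $\lambda_{jl}\le|\rho_{jl}|$, by Gebelein's theorem that the maximal correlation of a Gaussian pair is the absolute value of its correlation [G]. The long-range simulations in [LM] use data of this kind.

**(c) Constants.** These Gaussian examples force the normalizations of Theorem 2, which differ from the printed ones in three places.

- For $\alpha>\frac12$, the variance is a sum over $k\in\mathbb Z$, where [LM] sum over $k\ge0$.
- For $\alpha=\frac12$, the scale is $\sqrt{p/\log p}$ and the variance is $4c^2C_0^2$, where [LM] print $\sqrt{p\log p}$ and $c^2$. Our range of $p$ contains their range $p=o((n/\log n)^2)$.
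- For $\alpha<\frac12$, the Rosenblatt law has the spectral form [T, DM]
$$
\chi(T_\alpha)\overset d=\frac1{2\Gamma(\alpha)\cos(\pi\alpha/2)}\iint\frac{e^{\mathrm i(x+y)}-1}{\mathrm i(x+y)}\,|xy|^{(\alpha-1)/2}\,d\zeta(x)\,d\zeta(y),
$$
where $\zeta$ is the spectral measure of white noise with $E|d\zeta(x)|^2=dx$. With this normalization, our limit is the variable $W$ of [LM] multiplied by $C_0/\cos(\pi\alpha/2)$.

**(d) Standardized moments.** In [LM] the moment bound (C.2)(i) is written for $X_{1j}$, and it is used after setting $\sigma_j=1$. Condition (M$_q$) states it in the form in which it is used. The printed bound implies this form when the variances are bounded below.

With unstandardized moments alone, Theorem 3.1 would be false. Take $c<\frac12$ and $X_1=G_1/n+\beta G_2$ with three independent ingredients. Here $\beta$ is Bernoulli with mean $n^{-2}$, and $G_1,G_2$ are centered Gaussian vectors with covariances $1$ and $\cos(2\pi(j-l)/p)$.

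The unstandardized moments are bounded and there are no atoms. Condition (C.3) holds with $\rho_0=\frac12(1+\cos2\pi(u-v))$, taking their function $H\equiv1$ and the trigonometric basis. Also $E\delta_j^4=O(1)$, because $2ns_j^2$ is noncentral chi-squared with $n-1$ degrees of freedom given the terms $\beta G_2$.

With probability tending to one, $\beta=0$ in all $n$ observations. Theorem 1 applied to $G_1$ then gives the limit $\frac c{1+2c}N_1^2$. Exchanging $G_1$ and $G_2$ leaves $\rho_0$ unchanged but gives the limit $\frac c{2+2c}(N_1^2+N_2^2)$. So the limit would not be determined by $\rho_0$.
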